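\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\allowdisplaybreaks

\begin{document}

\title{\bfseries Sharp Nordhaus--Gaddum bounds for the algebraic connectivity under a minimum degree condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\alpha(G)$ be the algebraic connectivity of a graph $G$ of order $n$.
Chen, Guo and Wang recently found the minimum of $\alpha(G)+\alpha(\bar G)$ when $G$ and its complement $\bar G$ are connected.
We solve the corresponding problem for every minimum degree.
There is an absolute constant $C$ such that, if $k\geq1$, $n\geq Ck$, and both graphs have minimum degree at least $k$, then
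\[
\alpha(G)+\alpha(\bar G)\geq\min_{1\leq b\leq k}\bigl(n+\lambda_b^--\lambda_b^+\bigr)>\tfrac23(k+1),
\]
where $\lambda_b^-$ and $\lambda_b^+$ are the extreme roots of an explicit cubic.
The first bound is attained for all such $n$ and $k$, and we determine every extremal graph.
The same proof gives the maximum product of the two Laplacian spectral radii.
As an application, we obtain the minimum of the sum when both graphs are $k$-edge-connected.
We also show that the sum exceeds $(k+1)/3$ with no restriction on $n$.
\end{abstract}

\section{Introduction}

Graphs are finite and simple.
For a graph $G$ of order $n$, we write $\bar G$ for its complement, $\delta(G)$ for its minimum degree and $L(G)$ for its Laplacian matrix.
The largest eigenvalue of $L(G)$ is denoted by $\mu_1(G)$.
The second smallest is the algebraic connectivity $\alpha(G)$ of Fiedler~\cite{Fiedler}.
Put $S(G)=\alpha(G)+\alpha(\bar G)$.
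Since $\alpha(\bar G)=n-\mu_1(G)$, a lower bound on $S(G)$ is an upper bound on the Laplacian spread $\mu_1(G)-\alpha(G)$.

The inequality $S(G)\geq1$ was conjectured in~\cite{YL,ZSH} and established by Einollahzadeh and Karkhaneei~\cite{EK}.
Further proofs appear in~\cite{Afshari,LJ}.
Chen, Guo and Wang~\cite[Theorems~1.1 and~1.2]{CGW} showed that if $G$ and $\bar G$ are connected and $n\geq4$, then
\begin{equation}\label{eq:CGW}
S(G)\geq n+a_n-c_n,\qquad \mu_1(G)\mu_1(\bar G)\leq c_n(n-a_n),
\end{equation}
where $a_n$ and $c_n$ are the least and greatest roots of $\lambda^3-(n+2)\lambda^2+(3n-2)\lambda-n$.
The first of these bounds answers a conjecture of Barrett, Evans, Hall and Kempton~\cite{BEHK}, and its value is always below $1.42$.
Bueno and P\'erez~\cite{BP} subsequently found the minimum of $\max\{\alpha(G),\alpha(\bar G)\}$ for each order.

In all these results, an extremal graph or its complement has a vertex of degree at most one.
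We determine how the bounds in~\eqref{eq:CGW} improve when small degrees are excluded.
For $k\geq1$, call $G$ \emph{$k$-admissible} if $\delta(G)\geq k$ and $\delta(\bar G)\geq k$.
Throughout the paper,
\[
K=k+1.
\]

Let $n\geq2K$ and $1\leq b\leq k$.
Take disjoint sets $V_1,V_2,V_3,V_4$ of sizes $n-K-b$, $b$, $b$, $K-b$.
Join consecutive sets completely and put no edges between nonconsecutive sets.
Let $\cD_{n,k,b}$ consist of all $k$-admissible graphs obtained by adding edges inside the four sets.
The family is nonempty, since we may make $V_1,V_4$ cliques and leave $V_2,V_3$ independent.
For $n\geq3K$, admissibility means precisely that $V_4$ is a clique, $V_2$ is independent and $\delta(G[V_1])\geq k-b$.
Put
\[
q_b(\lambda)=\lambda^2-(K+b)\lambda+b^2,\qquad
p_b(\lambda)=(\lambda-n+K-b)\,q_b(\lambda)-(K-b)b^2,
\]
and let $\lambda_b^-$ and $\lambda_b^+$ be the least and greatest roots of $p_b$.

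\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every $k$-admissible graph $G$ of order $n\geq Ck$ satisfies
\[
\alpha(G)+\alpha(\bar G)\geq\min_{1\leq b\leq k}\bigl(n+\lambda_b^--\lambda_b^+\bigr).
\]
Equality holds exactly when $G$ or $\bar G$ belongs to $\cD_{n,k,b}$ for some $b$ attaining the minimum.
\end{theorem}

\begin{theorem}\label{thm:product}
Under the hypotheses of Theorem~\ref{thm:main},
\[
\mu_1(G)\mu_1(\bar G)\leq\max_{1\leq b\leq k}\lambda_b^+\bigl(n-\lambda_b^-\bigr).
\]
Equality holds exactly when $G$ or $\bar G$ belongs to $\cD_{n,k,b}$ for some $b$ attaining the maximum.
\end{theorem}

For $k=1$, the cubic $p_1$ is the one in~\eqref{eq:CGW}, and $\cD_{n,1,1}$ is the extremal family of~\cite{CGW}.
Thus the case $k=1$ gives~\eqref{eq:CGW} for large $n$.
In general, $k$ may grow linearly with $n$.
Let $b^*$ be the integer nearest to $2K/3$.

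\begin{corollary}\label{cor:explicit}
Under the hypotheses of Theorem~\ref{thm:main},
\[
S(G)\geq n-\frac12\sqrt{n^2+n\sqrt{n^2+8(n-2K)^2}}>\frac23(k+1).
\]
For fixed $k$ and large $n$, the minimizers of $S(G)$ are the members of $\cD_{n,k,b^*}$ and their complements.
As $n\to\infty$, the minimum tends to
\[
s^*=\frac{3K-b^*-\sqrt{(K-b^*)(K+3b^*)}}{2}.
\]
\end{corollary}

For $k=1,\ldots,5$ these limits are $\frac{5-\sqrt5}2$, $2$, $\frac{9-\sqrt{13}}2$, $6-\sqrt7$ and $4$.
So, for large $n$, excluding pendant vertices from both graphs raises the bound from about $1.382$ to more than $2$.

We do not compute $C$, and the exact minimum for $n<Ck$ remains open in general (see Section~\ref{sec:problem}).
The following weaker bound holds for every order, and it exceeds the bound on $S(G)$ in~\eqref{eq:CGW} whenever $k\geq4$.

\begin{theorem}\label{thm:all}
Every $k$-admissible graph $G$ satisfies $S(G)>(k+1)/3$.
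\end{theorem}

To prove Theorem~\ref{thm:main}, we first solve an extremal problem for principal submatrices of $L(G)$ and $L(\bar G)$ on disjoint vertex sets.
Its answer is $s^*$, which does not depend on $n$.
We then describe the nearly extremal configurations for that problem and separate them by terms of order $k^2/n$.

\section{Preliminaries}

Write $V=V(G)$, $L=L(G)$, $\bar L=L(\bar G)$, and
\[
x=\alpha(G),\qquad y=\alpha(\bar G),\qquad \eps=K/n.
\]
We use $i\sim l$ for adjacency in $G$ and $i\nsim l$ for adjacency in $\bar G$.
The closed neighborhoods of $i$ in the two graphs are $N[i]$ and $\bar N[i]$, and their sizes are $D_i$ and $\bar D_i$.
Thus $D_i+\bar D_i=n+1$, and admissibility says that $D_i,\bar D_i\geq K$.
For $X\subseteq V$, let $d_X(i)$ and $\bar d_X(i)$ count the neighbors of $i$ in $X$ in the two graphs, and put $f(X)=\sum_{i\in X}f_i$ for $f\in\mathbb R^V$.
All implied constants are absolute, and $c$ denotes a positive absolute constant that may change from line to line.

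A Fiedler vector is an eigenvector for the algebraic connectivity that is orthogonal to $\one$.
If $u,v$ are Fiedler vectors of $G,\bar G$, then $\bar Lu=(n-x)u$ and $Lv=(n-y)v$.
In particular, $u\perp v$ when $x+y<n$.

\begin{lemma}\label{lem:eq}
Suppose that $(Lf)_i=\lambda f_i$ for all $i\in X$. Then
\begin{align}
(D_i-\lambda)f_i&=f(N[i])\qquad(i\in X),\label{eq:row}\\
\lambda f(X)&=\sum_{i\in X,\ l\notin X,\ i\sim l}(f_i-f_l).\label{eq:cut}
\end{align}
If $p\in X$ and $f_p=\max_if_i$, then every $K$-element set $N\subseteq N[p]$ satisfies
\begin{equation}\label{eq:top}
f(N)\geq(K-\lambda)f_p.
\end{equation}
\end{lemma}

\begin{proof}
Eq.~\eqref{eq:row} is the eigenvalue equation, and~\eqref{eq:cut} is its sum over $X$.
Finally, $\sum_{l\in N}(f_p-f_l)\leq\sum_{l\in N[p]}(f_p-f_l)=\lambda f_p$.
\end{proof}

The next estimate comes from the argument of Einollahzadeh and Karkhaneei~\cite{EK}.

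\begin{lemma}\label{lem:EK}
Let $u,v$ be orthogonal Fiedler vectors of $G,\bar G$ with $|u_i-u_j|,|v_i-v_j|\leq R$ for all $i,j$.
Then $R^2\bigl(x\|u\|^2+y\|v\|^2\bigr)\geq\|u\|^2\|v\|^2$.
\end{lemma}

\begin{proof}
Each pair is an edge of $G$ or of $\bar G$, so the left side is at least
\[
\sum_{i<j}(u_i-u_j)^2(v_i-v_j)^2=n\sum_iu_i^2v_i^2+\|u\|^2\|v\|^2.\qedhere
\]
\end{proof}

For $1\leq b\leq k$, put $a=K-b$, let $\xi=\xi_b$ be the smaller root of $q_b$, and put $s_b=a+\xi_b$.
Then $0<\xi<b$, the other root is $K+b-\xi>K$, and
\begin{equation}\label{eq:xi}
(b-\xi)^2=a\xi,\qquad (K-\xi)(b-\xi)=ab,\qquad \xi(K-\xi)=b(b-\xi).
\end{equation}
If $b\leq0.8K$, then $q_b(\frac{K+b}3)=b^2-\frac29(K+b)^2<0$.
By homogeneity and compactness,
\begin{equation}\label{eq:sizes}
\min\{a,\ \xi,\ b-\xi,\ K+b-3\xi\}\geq cK\qquad(0.4K\leq b\leq0.8K).
\end{equation}
Define
\[
F(s,t)=st-(K-s-t)^2,\qquad\text{so that}\qquad F(\lambda,a)=-q_b(\lambda).
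\]

We have $K/2\leq b^*\leq3K/4$ and $s^*=s_{b^*}$. Put $a^*=K-b^*$.
If $3\mid K$, then $s^*=2K/3$.
Otherwise write $K=3r+1$ or $K=3r+2$.
In both cases $b^*=2r+1$, and
\begin{equation}\label{eq:shat}
s^*<\hat s:=\begin{cases}2r+0.7,&K=3r+1,\\ 2r+1.4,&K=3r+2.\end{cases}
\end{equation}
Indeed, $q_{b^*}(r+0.7)=0.09-0.1r<0$ in the first case, where $r\geq1$, and $q_{b^*}(r+0.4)=-0.2r-0.04<0$ in the second.
Note that $\hat s\leq0.7K$.

Four-part graphs like ours also occur in~\cite{BEHK,CGW}, and their spectra are found in the same way.
Put $x_b=\lambda_b^-$ and $y_b=n-\lambda_b^+$.

\begin{lemma}\label{lem:spectrum}
If $G\in\cD_{n,k,b}$, then $\alpha(G)=x_b$ and $\alpha(\bar G)=y_b$.
Moreover, $0<\lambda_b^-<b$ and $\lambda_b^+>n-a$.
If $b\leq0.8K$ and $\eps$ is small, then
\begin{equation}\label{eq:expand}
x_b=\xi+\frac{ab^2}{n(K+b-2\xi)}+O(\eps^2K),\qquad y_b=a+O(\eps^2K).
\end{equation}
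\end{lemma}

\begin{proof}
Put $g=n-K-b$.
On vectors that are constant on the four parts, $L$ acts by
\[
\begin{pmatrix}b&-b&0&0\\-g&g+b&-b&0\\0&-b&a+b&-a\\0&0&-b&b\end{pmatrix},
\]
whose characteristic polynomial is $\lambda p_b(\lambda)$.
The other eigenvectors can be chosen supported on one part and with sum zero.
For a part $V_i$ whose vertices have $d$ outside neighbors, their eigenvalues lie in $[d,d+|V_i|]\subseteq[b,n-a]$.
Since $p_b(0)<0<p_b(b)=abg$ and $p_b(n-a)<0$, the extreme roots of $p_b$ lie on opposite sides of this interval.
This proves the first two assertions.
The expansions follow from
\[
(x_b-\xi)(K+b-\xi-x_b)(n-a-x_b)=ab^2=(a-y_b)\,q_b(n-y_b).\qedhere
\]
\end{proof}

\section{Auxiliary lemmas and proofs of Theorems~\ref{thm:main} and~\ref{thm:product}}

\subsection{Two disjoint principal submatrices}\label{sec:dirichlet}

Let $G$ be $k$-admissible and let $A,B\subseteq V$ be disjoint and nonempty.
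Let $x'$ be the least eigenvalue of the principal submatrix of $L$ on $A$, and let $y'$ be that of $\bar L$ on $B$.
By the Perron--Frobenius theorem, they have nonnegative eigenvectors $z$ and $w$.
Scale each to have largest entry $1$, and extend it by zero to $V$.
Put
\begin{gather*}
Z=z(V),\qquad W=w(V),\qquad e_1=Z-K+x',\qquad e_2=W-K+y',\\
T=K-x'-y',\qquad \Gamma=x'Z+y'W-ZW,\\
P=\sum_i\min\{z_i,1-z_i\},\qquad Q=\sum_j\min\{w_j,1-w_j\},\qquad B_0=\{j:w_j>\tfrac12\}.
\end{gather*}
Eq.~\eqref{eq:row} gives
\begin{equation}\label{eq:defect}
\begin{aligned}
(D_i-K)z_i+z(V\setminus N[i])&=e_1+(K-x')(1-z_i)&&(i\in A),\\
(\bar D_j-K)w_j+w(V\setminus\bar N[j])&=e_2+(K-y')(1-w_j)&&(j\in B).
\end{aligned}
\end{equation}
Taking $z_i=1$ and $w_j=1$ shows that $e_1,e_2\geq0$.

\begin{lemma}\label{lem:gamma}
We have
\begin{gather}
\Gamma=\sum_{i\in A,\ l\notin A,\ i\sim l}z_i(1-w_l)+\sum_{j\in B,\ l\notin B,\ j\nsim l}w_j(1-z_l),\label{eq:gamma}\\
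\Gamma\geq\sum_{i\in A,\ j\in B}\bigl(\min\{z_i,w_j\}-z_iw_j\bigr)\geq PQ,\label{eq:PQ}\\
F(x',y')=\Gamma+T(e_1+e_2)+e_1e_2.\label{eq:F}
\end{gather}
In particular, $x'+y'\geq2K/3$.
\end{lemma}

\begin{proof}
By~\eqref{eq:cut}, the linear terms on the right of~\eqref{eq:gamma} sum to $x'Z+y'W$.
Each pair in $A\times B$ occurs in exactly one of the two sums, so the products sum to $ZW$.
This proves~\eqref{eq:gamma} and the first inequality in~\eqref{eq:PQ}.
The second holds because $\min\{s,t\}-st=\min\{s,t\}(1-\max\{s,t\})$.
Eq.~\eqref{eq:F} follows from $\Gamma=x'y'-(T+e_1)(T+e_2)$.
If $T\geq0$, then $F(x',y')\geq0$, so $T\leq\sqrt{x'y'}\leq(x'+y')/2$.
This gives the last assertion, which is trivial for $T<0$.
\end{proof}

When $3\nmid K$, we must also use the integrality of the set sizes.

\begin{lemma}\label{lem:integer}
If $3\nmid K$ and $x'+y'<\hat s$, then $F(x',y')\geq1.01\,(x'-a^*)(y'-a^*)$.
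\end{lemma}

\begin{proof}
Write $F=F(x',y')$. Since $T>0$, we have $F\geq0$.
Put $(\gamma_1,\gamma_2)=(x'-a^*,y'-a^*)$ if $K=3r+1$, and $(\gamma_1,\gamma_2)=(a^*-x',a^*-y')$ if $K=3r+2$.
From $2K/3\leq x'+y'<\hat s$ we get
\[
0.6<\gamma_1+\gamma_2<0.7,\qquad r+0.3<T<r+0.7.
\]
Suppose that $F<1.01\gamma_1\gamma_2$. Then $F<0.124$.
Interchanging $(G,A)$ and $(\bar G,B)$ if necessary, assume that $\gamma_1\geq\gamma_2>0$.

If $K=2$, then $x',y'<1$.
By~\eqref{eq:cut}, some $i\in A$ has no neighbor outside $A$ in $G$, and some $j\in B$ has no neighbor outside $B$ in $\bar G$.
The pair $ij$ then lies in neither graph, which is impossible.
Hence $r\geq1$ and $T>1.3$, and~\eqref{eq:F} gives $e_1+e_2<0.1$.

Extend $\omega(s,t)=\min\{s,t\}-st$ from $[0,1]^2$ with period $1$ in both variables.
In each variable it is concave on $[0,1]$ and vanishes at the endpoints, so it is subadditive.
It is also $1$-Lipschitz in each variable.
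By~\eqref{eq:PQ} and~\eqref{eq:F},
\[
F\geq\omega(Z,W)+e_1+e_2\geq\omega(K-x',K-y')=\gamma_2(1-\gamma_1).
\]
Thus $1-\gamma_1<1.01\gamma_1$, and $\gamma:=\min\{\gamma_1,1-\gamma_1\}\geq(1-\gamma_1)/1.01>0.29$.
The distance from $Z$ to the nearest integer is at most $P$, so $P\geq\gamma-e_1>0.19$.
Hence $Q<1$ and $F\geq PQ+e_1\geq\gamma Q$.
Since $\gamma_1(0.7-\gamma_1)<0.21(1-\gamma_1)$, we obtain
\[
Q<\frac{1.01^2\gamma_1\gamma_2}{1-\gamma_1}<\min\{0.22,\ 2.5\gamma_2\}.
\]
Now $\bigl||B_0|-b^*\bigr|\leq Q+\gamma_2+e_2<1$, so $|B_0|=b^*=2r+1$.
Put $Q_0=\sum_{j\in B_0}(1-w_j)$, $Q_1=Q-Q_0$, and $o_j=\bar d_{V\setminus B}(j)$ for $j\in B$.

\emph{Case 1.} $K=3r+1$.
Here $W=b^*-\gamma_2+e_2$, so $Q_0\geq\gamma_2-e_2$.
For $j\in B_0$, the eigenvalue equation gives $y'w_j\geq o_jw_j-2r(1-w_j)$.
As $w_j>0.78$, it follows that $o_j\leq y'+0.57r$.
Therefore $z(N[j])\geq Z-o_j\geq T-0.57r>0.73$.
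The first sum in~\eqref{eq:gamma} is then at least $0.73Q_0$, and
\[
F\geq0.73(Q_0+e_2)\geq0.73\gamma_2>1.01\gamma_1\gamma_2,
\]
a contradiction.

\emph{Case 2.} $K=3r+2$.
Here $K-y'=b^*+\gamma_2$.
Let $M$ be the number of edges of $\bar G$ between $B_0$ and $B\setminus B_0$.
Summing $(K-y')w_j\leq w(\bar N[j])$ over $B_0$ gives $\gamma_2w(B_0)\leq MQ$.
Hence $M\geq0.4(2r+0.78)$.
Eq.~\eqref{eq:cut} on $B\setminus B_0$ gives $\sum_{j\in B\setminus B_0}o_jw_j\geq y'Q_1+0.78M$.
The second sum in~\eqref{eq:gamma} is therefore at least
\[
\sum_{j\in B\setminus B_0}(o_j-Z)w_j\geq0.78M-(T+e_1)Q_1\geq0.312(2r+0.78)-0.22(r+0.8)>0.4,
\]
contrary to $F<0.124$.
\end{proof}

The error parameter in what follows is
\[
\eta=\Gamma/K+Q+e_1+e_2.
\]

\begin{lemma}\label{lem:limit}
We always have $x'+y'\geq s^*$.
Consider a sequence of triples $(G,A,B)$ with $x'+y'\leq s^*+o(K)$, in which $K$ is constant or tends to infinity.
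After passing to a subsequence and possibly interchanging $(G,A)$ and $(\bar G,B)$, we have $\eta=o(K)$ and $|B_0|=b^*+o(K)$.
\end{lemma}

\begin{proof}
If $3\mid K$, the inequality is in Lemma~\ref{lem:gamma}.
Otherwise we may assume that $x'+y'<\hat s$.
Put $\pi=(x'-a^*)(y'-a^*)$.
Since $F(x',y')\geq\max\{0,1.01\pi\}$, we have
\begin{equation}\label{eq:robust}
-q_{b^*}(x'+y'-a^*)=F(x',y')-\pi\geq\tfrac1{101}\max\{F(x',y'),|\pi|\}\geq0.
\end{equation}
Hence $x'+y'-a^*\geq\xi_{b^*}$, as required.

Now consider the sequence.
If $K\to\infty$, or if $K$ is a constant multiple of $3$, then $x'+y'=2K/3+o(K)$, so
\[
F(x',y')+\tfrac14(x'-y')^2=\tfrac14(x'+y')^2-T^2=o(K^2).
\]
Thus $x',y'=K/3+o(K)$, $\Gamma=o(K^2)$ and $e_1,e_2=o(K)$.
We may assume that $Q\leq P$, and then $Q=o(K)$ by~\eqref{eq:PQ}.

If $K$ is constant and $3\nmid K$, then~\eqref{eq:robust} shows that $\Gamma,e_1,e_2,\pi\to0$.
We may assume that $y'\to a^*$.
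Then $Z\to K+a^*-s^*$, which is not an integer because $2K/3\leq s^*<\hat s$.
So $P$ is bounded away from zero, and $Q\to0$.

In both cases $\eta=o(K)$ and $|B_0|=W+O(Q)=K-y'+o(K)=b^*+o(K)$.
\end{proof}

\subsection{Localization of the Fiedler vectors}

From now on, $u$ and $v$ are Fiedler vectors of $G$ and $\bar G$, scaled so that $\max_iu_i=\|u\|_\infty=1$ and $\max_iv_i=\|v\|_\infty=1$.

\begin{lemma}\label{lem:local}
There is an absolute constant $C_0$ with the following property.
Let $G$ be $k$-admissible, let $x+y\leq3K/4$, and let $\eps$ be sufficiently small.
Put
\[
\theta=C_0\eps,\qquad A=\{i:u_i>\theta\},\qquad B=\{i:v_i>\theta\}.
\]
Then $|v|\leq\theta$ on $A$ and $|u|\leq\theta$ on $B$, so $A\cap B=\varnothing$.
For these sets, $x'\leq x+O(\eps K)$ and $y'\leq y+O(\eps K)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:EK} with $R=2$ gives $\min\{\|u\|^2,\|v\|^2\}\leq4(x+y)$.
By symmetry, assume that $\|v\|^2=O(K)$.
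By~\eqref{eq:top}, there is a set $Y$ on which $v\geq0.1$, with
\[
K\geq|Y|\geq0.9K-y\geq x+0.15K.
\]
For $j\in Y$, Eq.~\eqref{eq:row} gives $\bar D_j/40\leq(\bar D_j-y)v_j\leq\bar D_j^{1/2}\|v\|$, so $\bar D_j=O(K)$.
From $\bar Lu=(n-x)u$ we get $|u_j|\leq2\bar D_j/(n-x)\leq C_1\eps$ for an absolute constant $C_1$.
Eq.~\eqref{eq:cut} for $X=\{i:u_i>20C_1\eps\}$ now gives
\[
x\,u(X)\geq0.95\sum_{j\in Y}\bigl(u(X)-\bar D_j\bigr).
\]
Since $0.95|Y|-x\geq0.1K$, we have $u(X)=O(K)$.
As $u\perp\one$, it follows that $\|u\|_1\leq2u(X)+40C_1\eps n=O(K)$.
In particular $\|u\|^2=O(K)$, and the same argument gives $\|v\|_1=O(K)$.

By~\eqref{eq:row}, we can choose $C_0$ so that $|u_i|\leq\theta$ when $D_i\geq n/2$, and $|v_i|\leq\theta$ when $\bar D_i\geq n/2$.
Every vertex satisfies one of these conditions, which proves the first assertion.

Put $g_i=\max\{u_i-\theta,0\}$.
Then $g$ is supported on $A$, and
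\[
g^{\mathsf T}Lg\leq g^{\mathsf T}Lu=x\bigl(\|g\|^2+\theta\|g\|_1\bigr).
\]
Here $\|g\|_1=O(K)$, while $\|g\|^2\geq cK$ by~\eqref{eq:top} and the Cauchy--Schwarz inequality.
Hence $x'\leq x+O(\eps K)$. The bound on $y'$ is symmetric.
\end{proof}

\subsection{The structure of an extremal graph}

We treat both theorems together.
Fix $\nu\in\{0,1\}$ and put $J(s,t)=s+t-\nu st/n$.
For $\nu=0$ we have $J(x,y)=S(G)$, and for $\nu=1$ we have $\mu_1(G)\mu_1(\bar G)=n^2-nJ(x,y)$.

For the rest of this section, consider a sequence of $k$-admissible graphs $G$, with $k$ allowed to vary, such that
\begin{equation}\label{eq:extremal}
\eps\to0,\qquad J(x,y)\leq\min_{1\leq b\leq k}J(x_b,y_b).
\end{equation}
Assertions refer to all sufficiently late terms.
Passing to a subsequence, assume that $K$ is constant or tends to infinity.

By~\eqref{eq:expand}, $J(x,y)\leq s^*+O(\eps K)$.
Since $x,y\leq J(x,y)$, it follows that $x+y\leq s^*+O(\eps K)<3K/4$.
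Take $A,B$ from Lemma~\ref{lem:local}, use the notation of Section~\ref{sec:dirichlet}, and put
\[
b=|B_0|,\qquad a=K-b,\qquad \xi=\xi_b.
\]
By Lemma~\ref{lem:limit}, after a further subsequence and possibly complementation,
\[
\eta=o(K),\qquad b=b^*+o(K).
\]
In particular~\eqref{eq:sizes} applies.
We have $y'=K-W+e_2=a+O(\eta)$.
Then~\eqref{eq:F} gives $q_b(x')=-F(x',a)=O(K\eta)$.
As $x'\leq0.8K$ and the larger root of $q_b$ exceeds $K$, we get
\begin{equation}\label{eq:params}
x'=\xi+O(\eta),\quad y'=a+O(\eta),\quad Z=K-\xi+O(\eta),\quad W=b+O(\eta).
\end{equation}
Lemma~\ref{lem:local} and $x+y\leq s^*+o(K)\leq x'+y'+o(K)$ also give
\begin{equation}\label{eq:xy}
x=\xi+o(K),\qquad y=a+o(K).
\end{equation}

The errors in the next lemma are linear in $\eta$. This is what will lead to an exact result.

\begin{lemma}\label{lem:structure}
There is a partition $V_1,V_2,V_3,V_4$ of $V$, possibly with $V_3$ empty, such that $V_2=B_0$ and $V_3\cup V_4\subseteq A$.
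With
\[
m=|V_4|,\qquad h=a-m+\frac{ab}m,\qquad t=\frac m{m+b-\xi},
\]
it has the following properties.
\begin{enumerate}
\item[\textup{(i)}] $m\geq a-O(\eta)$, $|V_3\cup V_4|\leq2K$ and $|V_3|=h+O(\eta)$.
\item[\textup{(ii)}] Only $O(K\eta)$ pairs between consecutive parts are nonedges, and only $O(K\eta)$ edges join $V_1$ to $V_3\cup V_4$.
\item[\textup{(iii)}] $\sum_{j\in V_2}|\bar d_{V_4}(j)-a|+\sum_{i\in V_4}|\bar d_{V_2}(i)-ab/m|=O(K\eta)$.
\item[\textup{(iv)}] $\|z-\one_{V_4}-t\one_{V_3}\|_1+\|w-\one_{V_2}\|_1=O(\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\in V_2=B_0$, Eq.~\eqref{eq:defect} gives
\[
0\leq\bar d_{V\setminus V_2}(j)-a=\bar D_j-K+|V_2\setminus\bar N[j]|\leq2e_2+2K(1-w_j).
\]
Hence
\begin{equation}\label{eq:codeg}
\sum_{j\in V_2}|\bar d_{V\setminus V_2}(j)-a|=O(K\eta).
\end{equation}
Let $X\subseteq A$ satisfy $|X|\leq2K$ and $z(V\setminus X)=O(\eta)$.
By~\eqref{eq:cut}, $\sum_{i\in X}z_id_{V\setminus X}(i)\leq x'Z+O(K\eta)$.
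The edges to $V_2$ contribute at least $bZ-\sum_lz_l\bar d_{V_2}(l)-O(K\eta)$ to this sum.
Also $(b-x')Z=ab+O(K\eta)$ by~\eqref{eq:xi} and~\eqref{eq:params}.
Together with~\eqref{eq:codeg}, this yields
\begin{equation}\label{eq:slack}
\sum_{i\in X}z_i\,d_{V\setminus(X\cup V_2)}(i)+\sum_{l\notin V_2}(1-z_l)\,\bar d_{V_2}(l)=O(K\eta).
\end{equation}
All terms on the left are nonnegative.

Choose $p$ with $z_p=1$ and put $X_0=N[p]\cap A$.
By~\eqref{eq:defect}, $|X_0|\leq K+e_1$ and $z(V\setminus X_0)\leq e_1$, so~\eqref{eq:slack} applies to $X_0$.
For a sufficiently small absolute constant $\kappa>0$, define
\[
V_4=\{i\in X_0:z_i>1-\kappa\},\qquad V_3=\{i\in X_0:\kappa<z_i\leq1-\kappa\},
\]
and let $V_1$ contain the remaining vertices.

For $i\in V_4$, the eigenvalue equation and $z_l-z_i\leq z_l(1-z_i)$ give $x'z_i\geq d_{V_2}(i)z_i-\kappa Z$.
Thus $\bar d_{V_2}(i)\geq(b-\xi)/2$, and~\eqref{eq:slack} implies
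\begin{equation}\label{eq:core}
\sum_{i\in V_4}(1-z_i)=O(\eta).
\end{equation}
All but at most $2e_1$ vertices $l\in V_1\cup V_3$ have $z_l\leq1-\kappa$.
So~\eqref{eq:slack} also shows that only $O(K\eta)$ nonedges join $V_2$ to $V_1\cup V_3$.
By~\eqref{eq:codeg}, the first sum in (iii) is $O(K\eta)$, and therefore $m\geq a-O(\eta)$.
Summing~\eqref{eq:defect} over $V_4$ and using~\eqref{eq:core}, we obtain
\begin{equation}\label{eq:coredeg}
\sum_{i\in V_4}(D_i-K)+\sum_lz_l\,\bar d_{V_4}(l)=O(K\eta).
\end{equation}

For $l\in X_0\cap V_1$, Eq.~\eqref{eq:row} gives
\[
\tfrac12\bigl(m-\bar d_{V_4}(l)\bigr)\leq z(N[l])\leq D_lz_l\leq3K\kappa+d_{V\setminus(X_0\cup V_2)}(l).
\]
We may take $3K\kappa\leq a/8\leq m/4$, so that $\bar d_{V_4}(l)+d_{V\setminus(X_0\cup V_2)}(l)\geq m/4$.
Multiplying by $z_l$ and summing, we get $z(V_1)=O(\eta)$ from~\eqref{eq:slack} and~\eqref{eq:coredeg}.
Hence~\eqref{eq:slack} applies to $X=V_3\cup V_4$, on which $z>\kappa$.
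It bounds the number of edges from this set to $V_1$ by $O(K\eta)$.
Likewise,~\eqref{eq:coredeg} bounds the number of nonedges from $V_4$ to $V_3\cup V_4$ by $O(K\eta)$.
This proves (ii).

These two bounds and~\eqref{eq:coredeg} give
$\sum_{i\in V_4}\bigl|\bar d_{V_2}(i)-(m+|V_3|-a)\bigr|=O(K\eta)$.
Counting the nonedges between $V_2$ and $V_4$ from both sides shows that $m(m+|V_3|-a)=ab+O(K\eta)$.
This completes (i) and (iii).

Finally, the eigenvalue equation at $i\in V_3$ can be written as
\[
(m+b-\xi)(z_i-t)+\sum_{l\in V_3,\ l\sim i}(z_i-z_l)=r_i,
\]
where $|r_i|\leq\bar d_{V_2\cup V_4}(i)+d_{V_1}(i)+O(\eta)$ by~\eqref{eq:params} and~\eqref{eq:core}.
Multiply by $\operatorname{sgn}(z_i-t)$ and sum over $V_3$.
Each edge inside $V_3$ contributes a nonnegative amount, so $\sum_{i\in V_3}|z_i-t|=O(\eta)$.
Since $\|w-\one_{V_2}\|_1=Q$, (iv) follows.
\end{proof}

The graphs in $\cD_{n,k,b}$ correspond to $m=a$.
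Other values of $m$ can give the same $x'$ and $y'$, but the next lemma shows that they increase $J(x,y)$.

\begin{lemma}\label{lem:compare}
We have
\[
J(x,y)-J(x_b,y_b)\geq x'+y'-s_b+c\,\eps|m-a|-O(\eps\eta).
\]
\end{lemma}

\begin{proof}
Put $\sigma_i=u(V_i)$ and $\tau_i=v(V_i)$.

\emph{Step 1. Equations for the four parts.}
If $Lf=\lambda f$, $f\perp\one$ and $\|f\|_\infty\leq1$, then~\eqref{eq:cut} and Lemma~\ref{lem:structure} give
\begin{align*}
(n-\lambda-a)f(V_2)&=-\tfrac{ab}m f(V_4)+O(K\eta),\\
(m+b-\lambda)f(V_3)&=h\bigl(f(V_2)+f(V_4)\bigr)+O(K\eta),\\
(K-m-\lambda)f(V_4)&=mf(V_3)+(m-a)f(V_2)+O(K\eta).
\end{align*}
The first equation uses $\bar G$, and the other two use $G$.
Define
\begin{gather*}
\varrho(\lambda,m)=\frac{ab}{m(n-a-\lambda)},\qquad
\Psi_1(\lambda,m)=\frac{(b-\xi)(m+b-\lambda)\varrho(\lambda,m)}{K+b-\xi-\lambda-(K-\xi-m)\varrho(\lambda,m)},\\
\Psi_2(\lambda,m)=\frac{ab}m\cdot\frac{(m-a)(n-\lambda-m-b)-mh}{(n-\lambda-K+m)(n-\lambda-m-b)-mh},
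\end{gather*}
where $h=a-m+ab/m$ is regarded as a function of $m$.
With $\varrho=\varrho(x,m)$, the first two equations for $u$ and the last two for $v$ yield
\begin{equation}\label{eq:sums}
\begin{gathered}
\sigma_2=-\varrho\sigma_4+O(\eps\eta),\qquad
\sigma_3=\frac{h(1-\varrho)}{m+b-x}\,\sigma_4+O(\eta),\\
-\frac{ab}m\,\tau_4=\Psi_2(y,m)\,\tau_2+O(\eps K\eta).
\end{gathered}
\end{equation}

\emph{Step 2. We have $\sigma_4,\tau_2\geq cK$.}
Put $X=\{i\in V_1:u_i>\sqrt\eps\}$.
Since $|u|\leq\theta=o(\sqrt\eps)$ on $V_2$, Eq.~\eqref{eq:cut} and Lemma~\ref{lem:structure}(ii) give
\[
x\,u(X)\geq(1-o(1))\,b\,u(X)-O(K\eta).
\]
By~\eqref{eq:sizes} and~\eqref{eq:xy}, $b-x\geq cK$, so $u(X)=o(K)$.
As $u>0$ on $V_3\cup V_4$, Eq.~\eqref{eq:top} gives $\sigma_3+\sigma_4\geq K-x-o(K)$.
Hence $\sigma_4\geq cK$ by~\eqref{eq:sums}.

The same argument applies to $v$ in $\bar G$, with the roles of $V_2$ and $V_3\cup V_4$ exchanged.
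Here $|V_3\cup V_4|-y\geq Z-y-o(K)=b-\xi-o(K)$, and the conclusion is $\tau_2\geq K-y-o(K)$.

\emph{Step 3. Comparison with $x'$ and $y'$.}
Evaluating $u^{\mathsf T}Lz$ and $v^{\mathsf T}\bar Lw$ in two ways gives
\[
(x-x')\,u^{\mathsf T}z=-\sum_{l\notin A}u_l\,z(N[l]),\qquad
(y-y')\,v^{\mathsf T}w=-\sum_{l\notin B}v_l\,w(\bar N[l]).
\]
By Lemma~\ref{lem:structure} and~\eqref{eq:params},
\[
\sum_{l\in V_2}\bigl|z(N[l])-(b-\xi)\bigr|+\sum_{l\in V_4}\bigl|w(\bar N[l])-ab/m\bigr|=O(K\eta).
\]
The weights $z(N[l])$, $l\notin A$, have total $x'Z=b(b-\xi)+O(K\eta)$.
The weights $w(\bar N[l])$, $l\notin B$, have total $y'W=ab+O(K\eta)$.
Thus the weight outside $V_2$, respectively $V_4$, is $O(K\eta)$.
We have $u\leq\theta$ outside $A$ and $v\leq\theta$ outside $B$.
We also have $|u|\leq\theta$ on $V_2$ and $|v|\leq\theta$ on $V_4$.
Consequently,
\[
(x-x')\,u^{\mathsf T}z\geq-(b-\xi)\sigma_2-O(\eps K\eta),\qquad
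(y-y')\,v^{\mathsf T}w\geq-\frac{ab}m\tau_4-O(\eps K\eta).
\]
By Lemma~\ref{lem:structure}(iv), $u^{\mathsf T}z=\sigma_4+t\sigma_3+O(\eta)$ and $v^{\mathsf T}w=\tau_2+O(\eta)$.
Both are at least $cK$ by Step~2.
Eq.~\eqref{eq:xi} gives $th=K-\xi-m$.
Substituting~\eqref{eq:sums} and dividing, we obtain
\begin{equation}\label{eq:psi}
x-x'\geq\Psi_1(x,m)-O(\eps\eta),\qquad y-y'\geq\Psi_2(y,m)-O(\eps\eta).
\end{equation}

\emph{Step 4. Comparison with $x_b$ and $y_b$.}
For $m=a$ we have $h=b$.
By~\eqref{eq:xi}, the equations $p_b(x_b)=0$ and $p_b(n-y_b)=0$ are equivalent to
\begin{equation}\label{eq:exact}
x_b-\xi=\Psi_1(x_b,a),\qquad y_b-a=\Psi_2(y_b,a).
\end{equation}
Each $\Psi_i$ is $\eps K$ times a rational function of $\eps$, $b/K$, $\xi/K$, $\lambda/K$ and $m/K$.
The denominators stay away from zero for $0\leq\lambda\leq0.8K$, $a/2\leq m\leq2K$ and small $\eps$.
So the derivatives of $\Psi_i$ in $\lambda$ and $m$ are $O(\eps)$ there.
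At $\lambda=x_b$ and $\lambda=y_b$, respectively, the leading terms of $\Psi_1$ and $\Psi_2$ are
\[
\frac{ab(b-\xi)(m+b-\xi)}{nm(K+b-2\xi)}\qquad\text{and}\qquad\frac{ab(m-a)}{nm}.
\]
Using~\eqref{eq:xi} and~\eqref{eq:sizes}, we find that
\begin{equation}\label{eq:derivative}
\frac{\partial}{\partial m}\bigl(\Psi_1(x_b,m)+\Psi_2(y_b,m)\bigr)
=\frac{a^2b\,(K+b-3\xi)}{nm^2(K+b-2\xi)}+O(\eps^2)\geq c\eps.
\end{equation}

Put
\[
\Delta_1=x'-\xi+\Psi_1(x_b,m)-\Psi_1(x_b,a),\qquad
\Delta_2=y'-a+\Psi_2(y_b,m)-\Psi_2(y_b,a).
\]
Both are $O(E)$, where $E=\eta+\eps|m-a|$.
By~\eqref{eq:psi} and~\eqref{eq:exact},
\[
x-x_b\geq\Delta_1-O(\eps\eta)-O(\eps|x-x_b|).
\]
Moving the last term to the left and dividing by $1+O(\eps)$ gives $x-x_b\geq\Delta_1-O(\eps E)$.
Similarly, $y-y_b\geq\Delta_2-O(\eps E)$.
Both partial derivatives of $J$ are $1+O(\eps)$ in the relevant range, so
\[
J(x,y)-J(x_b,y_b)\geq\Delta_1+\Delta_2-O(\eps E).
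\]
The lemma now follows from~\eqref{eq:derivative} and $m\geq a-O(\eta)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:product}]
We first show that the graphs in our subsequence eventually belong to $\cD_{n,k,b}$.
By~\eqref{eq:expand},
\[
J(x_b,y_b)-s_b=\frac1n\left(\frac{ab^2}{K+b-2\xi_b}-\nu a\xi_b\right)+O(\eps^2K).
\]
Since $b=b^*+o(K)$, this quantity changes by $o(\eps K)$ when $b$ is replaced by $b^*$.
So~\eqref{eq:extremal} and Lemma~\ref{lem:compare} give
\[
0\geq J(x,y)-J(x_{b^*},y_{b^*})\geq x'+y'-s^*+c\eps|m-a|-o(\eps K).
\]
As $x'+y'\geq s^*$ by Lemma~\ref{lem:limit}, we conclude that $m-a=o(K)$.

\emph{Case 1.} $K$ is constant.
Then $m=a$ eventually, and $\eta\to0$.
The errors in Lemma~\ref{lem:structure}(i)--(iii) are now integers tending to zero, so they vanish.
Hence $G\in\cD_{n,k,b}$.

\emph{Case 2.} $K\to\infty$.
Then $a,\xi,m,T=K/3+o(K)$, $|V_3|=2K/3+o(K)$ and $t=\frac12+o(1)$.
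Lemma~\ref{lem:structure}(iv) gives $P\geq K/3-o(K)$.
By~\eqref{eq:PQ} and~\eqref{eq:F}, it follows that $F(x',y')\geq cK\eta$.
On the other hand, $F(\xi,a)=0$, and both partial derivatives of $F$ are $K+o(K)$ on the segment from $(\xi,a)$ to $(x',y')$.
By~\eqref{eq:params},
\[
F(x',y')=K(x'+y'-s_b)+o(K)\,\eta.
\]
Thus $x'+y'-s_b\geq c\eta$.
Now~\eqref{eq:extremal} and Lemma~\ref{lem:compare} give
\[
0\geq(c-O(\eps))\,\eta+c\eps|m-a|.
\]
Hence $\eta=0$ and $m=a$, and Lemma~\ref{lem:structure} again gives $G\in\cD_{n,k,b}$.

We have proved the following statement.
\begin{quote}
$(*)$ Every sequence satisfying~\eqref{eq:extremal} has a subsequence along which $G$ or $\bar G$ belongs to $\cD_{n,k,b}$, with $b=b^*+o(K)$.
\end{quote}
Suppose that one of the theorems fails for every $C$.
By Lemma~\ref{lem:spectrum}, the counterexamples give a sequence satisfying~\eqref{eq:extremal} in which neither $G$ nor $\bar G$ belongs to any $\cD_{n,k,b}$.
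This contradicts~$(*)$.
\end{proof}

\section{Applications and a bound for every order}

\subsection{An explicit bound}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
We may assume that $C\geq6$, so $n\geq3K$.
Let $\lambda_1<\lambda_2<\lambda_3$ be the roots of $p_b$, and put $R=(n-2K)^2$.
The coefficients of $p_b$ give two identities that do not involve $b$:
\[
\sum_{i=1}^3(n-2\lambda_i)^2=n^2+2R,\qquad\prod_{i=1}^3(n-2\lambda_i)=-nR.
\]
Put $\ell=(\lambda_3-\lambda_1)^2$.
The positive numbers $n-2\lambda_1$ and $2\lambda_3-n$ have mean $\sqrt\ell$.
So their squares sum to at least $2\ell$, and their product is at most $\ell$.
Therefore $2\ell+n^2R^2/\ell^2\leq n^2+2R$, that is,
\[
(\ell-R)(2\ell^2-n^2\ell-n^2R)\leq0.
\]
By Lemma~\ref{lem:spectrum}, $\ell>(n-K)^2>R$.
Hence $4\ell\leq n^2+n\sqrt{n^2+8R}$, and Theorem~\ref{thm:main} gives the first inequality.

For the second, put $s=2K/3$.
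The polynomial $2\ell^2-n^2\ell-n^2R$ takes the value $2s^2(n^2-4ns+s^2)>0$ at $\ell=(n-s)^2$, so its positive root is less than $(n-s)^2$.
The statements for fixed $k$ follow from~$(*)$ and~\eqref{eq:expand}.
\end{proof}

\subsection{Edge-connectivity}

\begin{corollary}
If $C$ is sufficiently large and $n\geq Ck$, then the bound in Theorem~\ref{thm:main} is the minimum of $S(G)$ over the graphs of order $n$ for which $G$ and $\bar G$ are both $k$-edge-connected.
\end{corollary}

\begin{proof}
Such graphs are $k$-admissible, so we only need an example attaining the bound.
By~$(*)$, some minimizing $b$ satisfies $b\geq K/2$ once $C$ is large enough.
Take $G\in\cD_{n,k,b}$ with $V_1,V_4$ cliques and $V_2,V_3$ independent.

Consider a cut with fewer than $k$ edges in a graph of minimum degree at least $k$.
Each side $X$ contains a vertex that meets no cut edge.
Otherwise $|X|<k$, and the cut would have at least $|X|(K-|X|)\geq k$ edges.
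Two such vertices on opposite sides are at distance at least three, and their closed neighborhoods lie in their own sides.

In $G$ this forces the sides to be $V_1\cup V_2$ and $V_3\cup V_4$, which are joined by $b^2\geq K^2/4\geq k$ edges.
In $\bar G$ it forces the sides to be $V_1\cup V_3$ and $V_2\cup V_4$, which are joined by $|V_1||V_4|\geq k$ edges.
So both graphs are $k$-edge-connected.
\end{proof}

\subsection{Graphs of arbitrary order}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Suppose that $x+y\leq K/3$.
Rescale the Fiedler vectors so that $\max u-\min u=\max v-\min v=1$.
Applying~\eqref{eq:top} to $u$ and $-u$, and the Cauchy--Schwarz inequality to their positive parts, we get
\[
\|u\|^2\geq\frac{(K-x)^2}K\bigl((\max u)^2+(\min u)^2\bigr)\geq\frac{(K-x)^2}{2K}.
\]
The same holds for $v$ and $y$.
Lemma~\ref{lem:EK} with $R=1$ then gives
\[
1\leq2K\left(\frac x{(K-y)^2}+\frac y{(K-x)^2}\right).
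\]
The right side increases in $x$ and $y$, so we may take $x+y=K/3$.
It then equals $2K(\varphi(x)+\varphi(y))$, where $\varphi(s)=s/(2K/3+s)^2$ is concave on $[0,K/3]$.
Hence it is at most $4K\varphi(K/6)=24/25$, a contradiction.
\end{proof}

\section{A problem on the remaining orders}\label{sec:problem}

The families $\cD_{n,k,b}$ exist for all $n\geq2K$, but our proof requires $n\geq Ck$.

\begin{problem}
Does the inequality of Theorem~\ref{thm:main} hold for all $n\geq2k+2$?
\end{problem}

For $k=1$ the answer is yes.
Connected graphs with connected complements are covered by~\cite{CGW}.
If instead $G$ is disconnected and has no isolated vertex, then $\mu_1(G)\leq n-2$, so $S(G)\geq2$; the same applies to $\bar G$.

The answer is also yes when $n=2K$ and $K$ is even.
In that case $KI-L$ is a symmetric $0$--$1$ matrix with row sums $K$.
Taking the trace of its square gives $K^2+(K-x)^2+(K-y)^2\leq2K^2$.
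Hence $S(G)\geq(2-\sqrt2)K$, and this value is attained in $\cD_{2K,k,K/2}$.
Since $2-\sqrt2<\frac23$, the example also shows that the bound $S(G)>\frac23(k+1)$ cannot hold for every order.

\end{document}
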